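# A short proof that Kolmogorov–Smirnov posterior predictive p-values are asymptotically uniform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen and Tokdar showed that the posterior predictive p-value of the Kolmogorov–Smirnov statistic with an estimated parameter is asymptotically uniform, both for i.i.d. data and for regression models. We give one short proof of both results. It uses Donsker's theorem for uniform variables, the central limit theorem and Le Cam's lemmas. It needs no symmetrization, chaining or VC theory, and it shows that their entropy assumption can be deleted.

## 1. Introduction

Under the parameter $\theta\in\Theta\subset\mathbb R^k$, let $Y_1,Y_2,\dots$ be independent real variables with Lebesgue densities $f_{i,\theta}$ and distribution functions $F_{i,\theta}$. Write $P^n_\theta$ for the law of the first $n$ of them. Given a $\Theta$-valued estimator $\hat\theta_n$, put

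$$K_n=\sqrt n\,\sup_{0\le u\le1}\Big|\frac1n\sum_{i=1}^n 1\{F_{i,\hat\theta_n}(Y_i)\le u\}-u\Big|.$$

For an i.i.d. model, the substitution $u=F_{\hat\theta_n}(y)$ turns $K_n$ into the classical Kolmogorov–Smirnov statistic with estimated parameter. If $\Pi_n$ is the posterior, the posterior predictive p-value is

$$\mathrm{ppp}_n=\int S_{n,\theta}(K_n)\,\Pi_n(d\theta),\qquad S_{n,\theta}(t)=P^n_\theta(K_n\ge t).$$

### Previous results

Robins, van der Vaart and Ventura [5] studied the calibration of such p-values for asymptotically normal statistics. The limit of the process underlying $K_n$ goes back to Durbin [1] for i.i.d. data and to Loynes [3] for regression. Shen and Tokdar [6] proved that $\mathrm{ppp}_n$ is asymptotically uniform. Theirs are the only proofs I know.

- Their Theorem 1 (i.i.d. data) invokes the limit theorem for empirical processes with estimated parameters [8, Theorem 19.23].
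- Their Theorem 2 (regression) uses Suslin measurability and two rounds of symmetrization and Dudley's entropy bound. It assumes a covering-number bound, their A12. They verify A12 for common models by VC theory, sample compression and o-minimality.

### What is new

We prove a single theorem that covers both cases. Two observations replace the machinery above.

1. For a *fixed* local parameter, the residual process is exactly a uniform empirical process under that parameter. Contiguity then gives both its tightness and its drift under the true parameter.
2. The *supremum* of the residual process is a Lipschitz function of the local parameter, although the process itself is not continuous in it. So fixed parameters are enough.

We use no lemma of [6] and no result on empirical processes with estimated parameters. The entropy assumption A12, the domination assumptions A3 and A9, and the Fréchet differentiability in A2 are not needed. We also prove that the limit law of $K_n$ is continuous, which the argument in [6] requires but does not check.

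As in [6], the likelihood enters through local asymptotic normality (LAN). For i.i.d. data, LAN follows from their assumptions. For regression they quote it from Philippou and Roussas [4], and we start from the same expansion. That expansion needs some uniformity in $i$ which the list of assumptions in [6] leaves unstated. The appendix gives a sufficient condition, and shows that their Theorem 2 is false if no such uniformity is understood. The main proof does not depend on the appendix.

Treating a fixed local parameter by contiguity, and then getting uniformity from a deterministic inequality, is a pattern familiar from rank statistics (Jurečková [2]). The final integration over the posterior follows [5, 6, 9].

## 2. The theorem

Fix an interior point $\theta_0$ of $\Theta$. Write $P_{n,h}=P^n_{\theta_0+h/\sqrt n}$ and $P=P_{n,0}$. Expectations and limits are under $P$ unless stated otherwise. The symbol $\Rightarrow$ denotes weak convergence, and $\|\cdot\|$ is the supremum norm on $[0,1]$.

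Let the scores $s_i=s_i(Y_i)\in\mathbb R^k$ be centred, with $\{|s_i|^2\}$ uniformly integrable and $n^{-1}\sum_{i\le n}Es_is_i^\top\to I$, a positive definite matrix. Put $\Delta_n=n^{-1/2}\sum_{i\le n}s_i$.

**Theorem.** *Assume the following.*

- **(H1)** *LAN: whenever $h_n\to h$,*
$$\log\frac{dP_{n,h_n}}{dP}=h^\top\Delta_n-\tfrac12h^\top Ih+o_P(1).$$
- **(H2)** *For some $M$, we have $|F_{i,\theta}(y)-F_{i,\theta'}(y)|\le M|\theta-\theta'|$ for all $i,y$ and all $\theta,\theta'$ in a ball around $\theta_0$.*
- **(H3)** *$\hat h_n:=\sqrt n(\hat\theta_n-\theta_0)=I^{-1}\Delta_n+o_P(1)$.*
- **(H4)** *$\lim_{c\to\infty}\limsup_n E\,\Pi_n(\sqrt n|\theta-\theta_0|>c)=0$.*

*Then $\mathrm{ppp}_n\Rightarrow\mathrm{Unif}(0,1)$. Equivalently, $\sup_{0\le a\le1}|P(\mathrm{ppp}_n\le a)-a|\to0$.*

Besides Lindeberg's central limit theorem, we use two textbook results.

**Donsker's theorem** [8, Theorem 19.3]. The empirical process $\alpha_n$ of i.i.d. uniform variables converges weakly to a Brownian bridge. In particular it is *asymptotically equicontinuous*: for every $\delta_n\to0$,
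$$\sup_{|u-v|\le\delta_n}|\alpha_n(u)-\alpha_n(v)|\to0\quad\text{in probability}.$$

**Le Cam's lemmas** [8, 6.4–6.7]. Let $X_n$ be real, and suppose that $(X_n,\log dQ_n/dP_n)\Rightarrow(X,\Lambda)$ under $P_n$, with $\Lambda\sim N(-\sigma^2/2,\sigma^2)$.

- *Contiguity.* Convergence to zero in probability is equivalent under $P_n$ and under $Q_n$.
- *Third lemma.* Under $Q_n$, the limit law of $X_n$ is $A\mapsto E[1_A(X)e^\Lambda]$. This is the law of $X+\operatorname{Cov}(X,\Lambda)$ if $(X,\Lambda)$ is Gaussian. It is the law of $X$ if $X$ and $\Lambda$ are independent.

## 3. Proof

Define

$$\alpha_n^h(u)=n^{-1/2}\sum_{i=1}^n\big(1\{F_{i,\theta_0+h/\sqrt n}(Y_i)\le u\}-u\big).$$

Then $K_n=\|\alpha_n^{\hat h_n}\|$. Under $P_{n,h}$, the process $\alpha_n^h$ is a uniform empirical process.

Let $\gamma_n(u)=E[\alpha_n^0(u)\Delta_n]$. Then $\gamma_n(0)=0$, and by Cauchy–Schwarz,
$$|\gamma_n(u)-\gamma_n(v)|^2\le|u-v|\,E|\Delta_n|^2.$$
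It suffices to prove the theorem along a further subsequence of any given subsequence. By Arzelà–Ascoli we may therefore assume that $\gamma_n$ converges to a continuous function $\gamma$.

Lindeberg's theorem gives finite-dimensional convergence and Donsker's theorem gives tightness, so

$$(\alpha_n^0,\Delta_n)\Rightarrow(B,\Delta).\tag{1}$$

The limit is centred and jointly Gaussian, $B$ is a Brownian bridge, $\operatorname{Var}\Delta=I$, and $E[B(u)\Delta]=\gamma(u)$. The continuous Gaussian process

$$Z=B-\gamma^\top I^{-1}\Delta$$

is uncorrelated with $\Delta$, and hence independent of it.

### Step 1. A fixed local parameter

We claim that, for each fixed $h$,

$$\|\alpha_n^h-\alpha_n^0+h^\top\gamma\|=o_P(1).\tag{2}$$

Fix $u$. By (H2), the $i$th indicators in $\alpha_n^h(u)$ and $\alpha_n^0(u)$ can differ only if the uniform variable $F_{i,\theta_0}(Y_i)$ lies within $M|h|/\sqrt n$ of $u$. So $\alpha_n^h(u)-\alpha_n^0(u)$ has variance at most $2M|h|/\sqrt n$. Hence there are constants $d_n$ with

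$$\alpha_n^h(u)=\alpha_n^0(u)+d_n+o_P(1).$$

By contiguity this also holds under $P_{n,h}$. Under that law $\alpha_n^h(u)\Rightarrow B(u)$, while $\alpha_n^0(u)\Rightarrow B(u)+h^\top\gamma(u)$ by (1), (H1) and the third lemma. Therefore $d_n\to-h^\top\gamma(u)$, which proves the claim at each $u$.

The process $\alpha_n^h$ is asymptotically equicontinuous under $P_{n,h}$ by Donsker's theorem, and hence under $P$ by contiguity. So is $\alpha_n^0$, and $\gamma$ is continuous. Convergence on finite grids thus gives (2).

### Step 2. The estimated parameter

Let $G,G'$ be the empirical distribution functions of $v,v'\in[0,1]^n$, and suppose $\max_i|v_i-v_i'|\le\delta$. Then $G'(u-\delta)\le G(u)\le G'(u+\delta)$ for all real $u$. The uniform distribution function is 1-Lipschitz, so its supremum distances to $G$ and to $G'$ differ by at most $\delta$. By (H2), for $h,h'$ in any fixed ball and all large $n$,

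$$\big|\,\|\alpha_n^h\|-\|\alpha_n^{h'}\|\,\big|\le M|h-h'|.\tag{3}$$

On that ball, the random function
$$h\mapsto\|\alpha_n^h\|-\|\alpha_n^0-h^\top\gamma\|$$
therefore has the deterministic Lipschitz constant $M+\|\gamma\|$. By (2) it is $o_P(1)$ at each $h$. Taking finite nets shows that it is $o_P(1)$ uniformly on the ball.

Since $\hat h_n=O_P(1)$, we may substitute $h=\hat h_n$. By (H3), this gives $K_n=\|\alpha_n^0-\gamma^\top I^{-1}\Delta_n\|+o_P(1)$. Hence, by (1),

$$(K_n,\Delta_n)\Rightarrow(\|Z\|,\Delta),\qquad\text{with }\|Z\|\text{ independent of }\Delta.\tag{4}$$

### Step 3. The limit has no atoms

General results of this kind are due to Tsirelson [7]. Here a standard conditioning argument suffices.

The covariance of $Z$ is the continuous function
$$C(u,v)=\min(u,v)-uv-\gamma(u)^\top I^{-1}\gamma(v).$$
The set $V=\{u:C(u,u)>0\}$ is nonempty, since otherwise the Brownian bridge covariance would have rank at most $k$.

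Each $q\in V$ has a compact neighbourhood $J$ on which $a=C(\cdot,q)/C(q,q)$ is positive. Write $Z=aZ(q)+R$, where the process $R$ is independent of $Z(q)$. Given $R$, the variable $\max_JZ$ is a strictly increasing function of the nondegenerate normal variable $Z(q)$. So $\max_JZ$ has no atoms, and by symmetry neither does $\max_J(-Z)$.

Countably many such $J$ cover $V$. Almost surely $Z$ vanishes on a countable dense subset of $[0,1]\setminus V$, and hence on all of $[0,1]\setminus V$. Thus $\|Z\|$ almost surely equals one of the countably many variables $\max_J(\pm Z)$, so it has no atoms.

Consequently $S(t)=\Pr(\|Z\|\ge t)$ is continuous, and $S(\|Z\|)$ is uniform.

### Step 4. Integration over the posterior

Let $h_n\to h$. By (H1) and (4), $K_n$ and the log-likelihood ratio converge jointly to independent limits. The third lemma gives $K_n\Rightarrow\|Z\|$ under $P_{n,h_n}$. Since $S$ is continuous, the tail functions converge uniformly.

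Every bounded sequence $h_n$ has a convergent subsequence. It follows that, for each $c$,

$$\varepsilon_n(c):=\sup_{\sqrt n|\theta-\theta_0|\le c}\ \sup_t|S_{n,\theta}(t)-S(t)|\to0.$$

By the definition of $\mathrm{ppp}_n$,

$$|\mathrm{ppp}_n-S(K_n)|\le\varepsilon_n(c)+\Pi_n(\sqrt n|\theta-\theta_0|>c).$$

Take expectations, let $n\to\infty$, and then let $c\to\infty$ using (H4). We obtain
$$\mathrm{ppp}_n=S(K_n)+o_P(1)\Rightarrow S(\|Z\|)\sim\mathrm{Unif}(0,1).\qquad\blacksquare$$

## 4. The two theorems of Shen and Tokdar

Now let $s_i=\partial_\theta\log f_{i,\theta}(Y_i)|_{\theta_0}$. The assumptions of both theorems of [6] include the following, in their numbering.

- **A1, A2 or A7, A8.** The set $\{f_{i,\theta}>0\}$ does not depend on $\theta$, and $f_{i,\theta}(y)$ is continuously differentiable in $\theta$.
- **A4 or A10.** The Fisher informations $I_i(\theta)$ are finite, nonsingular and continuous. For each $\theta$ their averages have a positive definite limit, which we call $I$ at $\theta_0$.
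- **A5.** The maximum likelihood estimator $\tilde\theta_n$ satisfies $\sqrt n(\tilde\theta_n-\theta_0)=O_P(1)$. The total variation distance $\rho_n$ between $\Pi_n$ and $N(\tilde\theta_n,I^{-1}/n)$ is $o_P(1)$.
- **A6.** This is (H3).

Assumption A5 gives (H4), because

$$\Pi_n(\sqrt n|\theta-\theta_0|>c)\le\rho_n+1\{\sqrt n|\tilde\theta_n-\theta_0|>c/2\}+\Pr(|N(0,I^{-1})|>c/2).$$

A family with continuously differentiable root density and finite, continuous Fisher information is differentiable in quadratic mean [8, Lemma 7.6]. So, for each $i$,

$$\int\Big(\sqrt{f_{i,\theta_0+t}}-\sqrt{f_{i,\theta_0}}-\tfrac12t^\top s_i\sqrt{f_{i,\theta_0}}\Big)^2dy=o(|t|^2).\tag{5}$$

By Cauchy–Schwarz, $\theta\mapsto f_{i,\theta}$ is then differentiable in $L^1$ at $\theta_0$, with derivative $s_if_{i,\theta_0}$. Hence $Es_i=0$, and $|\partial_\theta F_{i,\theta}(y)|\le E|s_i|$ at $\theta=\theta_0$.

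### Their Theorem 1: i.i.d. data

The conditions on the scores are immediate. For i.i.d. data, (5) implies (H1) [8, Theorem 7.2].

For (H2), put $\theta(t)=\theta+t(\theta'-\theta)$. By Tonelli and Cauchy–Schwarz,

$$|F_\theta(y)-F_{\theta'}(y)|\le|\theta-\theta'|\int_0^1\!\!\int|\partial_\theta f_{\theta(t)}(z)|\,dz\,dt\le|\theta-\theta'|\max_{0\le t\le1}\sqrt{\operatorname{tr}I_1(\theta(t))}.$$

The information is bounded near $\theta_0$, so (H2) holds. This proves their Theorem 1.

### Their Theorem 2: regression

Here (H1) is the expansion that [6] quotes from [4]; see the appendix. Their A11 states that $\sup_iE|s_i|^p<\infty$ for some $p>2$, which gives uniform integrability. Their A8 includes the equicontinuity in $(u,\theta)$ of

$$g_i(u,\theta)=(\partial_\theta F_{i,\theta})\big(F_{i,\theta}^{-1}(u)\big),$$

for $u\in[0,1]$ and $\theta$ in a closed ball around $\theta_0$.

We have $|g_i(u,\theta_0)|\le\sup_jE|s_j|<\infty$. By equicontinuity, $|g_i(u,\theta)|\le M$ for some $M$, for all $i,u$ and all $\theta$ near $\theta_0$.

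Null sets do not depend on $\theta$. So $\partial_\theta F_{i,\theta}(y)$ equals $g_i(F_{i,\theta}(y),\theta)$ when $0<F_{i,\theta}(y)<1$, and equals $0$ otherwise. The mean value theorem now gives (H2).

This proves their Theorem 2 without A12. Their Corollary 1, which removes A12 for a list of common regression models, is a special case.

## Appendix. The likelihood expansion in the regression case

### A sufficient condition

*In the setting of Section 4, (H1) holds if the remainder in (5) is uniform in $i$.*

The argument is Le Cam's. Put $\sigma^2=h^\top Ih$ and

$$\xi_i=\big(f_{i,\theta_0+h_n/\sqrt n}/f_{i,\theta_0}\big)^{1/2}(Y_i)-1,\qquad\eta_i=\frac{h^\top s_i}{2\sqrt n}.$$

The conditions on the scores give $\sum E\eta_i^2\to\sigma^2/4$, $\sum\eta_i^2=\sigma^2/4+o_P(1)$ and $\max|\eta_i|=o_P(1)$. Uniformity in (5) gives $\sum E(\xi_i-\eta_i)^2\to0$, so the same three statements hold for the $\xi_i$.

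Since $E(1+\xi_i)^2=1$, we have $2\sum E\xi_i\to-\sigma^2/4$. Chebyshev's inequality, applied to $\sum(\xi_i-\eta_i)$, then gives $2\sum\xi_i=h^\top\Delta_n-\sigma^2/4+o_P(1)$. The log-likelihood ratio is therefore

$$2\sum\log(1+\xi_i)=2\sum\xi_i-\sum\xi_i^2+o_P(1)=h^\top\Delta_n-\sigma^2/2+o_P(1).\qquad\blacksquare$$

### Some such condition is necessary

*There is a model that satisfies the literal wording of A5–A12 in [6] and has $P(\mathrm{ppp}_n\le0.18)\to0$.*

Take $\Theta=[-1,1]$, $\theta_0=0$, the uniform prior and covariates $x_i=i$. Let $w_i$ alternate between $1$ and $-1$ on $2i$ equal subintervals of $(0,1]$. Put

$$e_i=2^{-i},\qquad r_i(\theta)=(1-e_i)(1-\theta^2/2),\qquad\psi_i(\theta)=\frac{e_i^2\theta}{e_i^2+\theta^2},$$

$$f_{i,\theta}=r_i(\theta)\big(1+\psi_i(\theta)w_i\big)1_{(0,1]}+\big(1-r_i(\theta)\big)1_{(1,2)}.$$

Then $|\psi_i|\le e_i/2$, $|\psi_i'|\le1$ and $s_i=w_i(Y_i)1\{Y_i\le1\}$.

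Let $D_n$ be the event that $Y_i>1$ for some $n/2<i\le n$. Set $\hat\theta_n=1$ on $D_n$, and $\hat\theta_n=n^{-1}\sum s_i$ otherwise.

**A7, A9, A11.** The support is $(0,2)$. For each $i$ the score is bounded in $(y,\theta)$, which gives the integrable envelope required by A9. Also $|s_i|\le1$.

**A10, A6.** The information
$$I_i=\frac{(r_i')^2}{r_i(1-r_i)}+\frac{r_i(\psi_i')^2}{1-\psi_i^2}$$
is positive and continuous. It tends to $1$ at $\theta=0$ and to $2/(1-\theta^2/2)$ elsewhere. Since $P(D_n)\to0$, A6 holds with $I=1$.

**A8.** The density is smooth in $\theta$, and each $g_i$ is continuous. Since $|\int_0^yw_i|\le1/(2i)$, we have, uniformly in $(u,\theta)$,
$$g_i(u,\theta)=r_i'\min\Big\{\frac u{r_i},\frac{1-u}{1-r_i}\Big\}+O(1/i).$$
The first term is bounded by $|\theta|$, and it converges uniformly on $|\theta|\ge\delta$ for each $\delta>0$. So the $g_i$ converge uniformly. Hence they are equicontinuous and their averages converge uniformly, as A8 requires.

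**A12.** This assumption holds if, for fixed data, the vector
$$\big(1\{F_{i,\theta}(Y_i)\le u\}-1\{F_{i,0}(Y_i)\le u\}\big)_{i\le n}$$
takes polynomially many values as $(\theta,u)$ varies. The $2n$ functions $F_{i,\theta}(Y_i)$ and $F_{i,0}(Y_i)$ are rational in $\theta$ of bounded degree. They therefore have $O(n^2)$ orderings, and the vector takes $O(n^3)$ values.

**A5.** Under $\theta_0$, almost surely only finitely many $Y_i$ exceed $1$. So the likelihood ratio is $(1-\theta^2/2)^nR_n(\theta)$, where $R_n$ converges uniformly to a positive continuous function equal to $1$ at $0$. The maximizer satisfies $n\tilde\theta_n^2/2\le\log R_n(\tilde\theta_n)$. This gives first $\tilde\theta_n\to0$ and then $\sqrt n\,\tilde\theta_n\to0$. By dominated convergence, the posterior of $\sqrt n\,\theta$ tends to $N(0,1)$ in total variation.

**Failure of calibration.** Under $P_{n,h}$, the probability of $D_n$ tends to $1-e^{-h^2/4}$, and the expected number of $i\le n$ with $Y_i>1$ is at most $1+h^2/2$. On $D_n$, every other observation has $F_{i,\hat\theta_n}(Y_i)\le1/2$. Hence
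$$\liminf_nP_{n,h}(K_n\ge\sqrt n/4)\ge1-e^{-h^2/4}.$$
The derivations of (H2) and (3) did not use (H1), so $K_n=O_P(1)$ under $P$. By the posterior limit and Fatou's lemma, with $\phi$ the standard normal density,
$$\mathrm{ppp}_n\ge\int(1-e^{-h^2/4})\phi(h)\,dh-o_P(1)=1-\sqrt{2/3}-o_P(1).$$
Since $1-\sqrt{2/3}>0.18$, the claim follows. $\blacksquare$

## References

1. J. Durbin. Weak convergence of the sample distribution function when parameters are estimated. *Ann. Statist.* 1 (1973), 279–290.
2. J. Jurečková. Asymptotic linearity of a rank statistic in regression parameter. *Ann. Math. Statist.* 40 (1969), 1889–1900.
3. R. M. Loynes. The empirical distribution function of residuals from generalised regression. *Ann. Statist.* 8 (1980), 285–298.
4. A. N. Philippou and G. G. Roussas. Asymptotic distribution of the likelihood function in the independent not identically distributed case. *Ann. Statist.* 1 (1973), 454–471.
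5. J. M. Robins, A. van der Vaart and V. Ventura. Asymptotic distribution of p values in composite null models. *J. Amer. Statist. Assoc.* 95 (2000), 1143–1156.
6. Y. Shen and S. T. Tokdar. Asymptotically well-calibrated Bayesian p-value using the Kolmogorov–Smirnov statistic. arXiv:2504.14077.
7. B. S. Tsirelson. The density of the distribution of the maximum of a Gaussian process. *Theory Probab. Appl.* 20 (1975), 847–856.
8. A. W. van der Vaart. *Asymptotic Statistics*. Cambridge University Press, 1998.
9. Z. Wang and X. Xu. Calibration of posterior predictive p-values for model checking. *J. Stat. Comput. Simul.* 91 (2021), 1212–1242.
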